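\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\gw}{\omega}
\newcommand{\tM}{\widetilde M}
\renewcommand{\AA}{\mathcal A}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathcal B}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Rank one generalized K\"ahler manifolds]{Hopf surfaces, holonomy estimates, and the uniformization of rank one generalized K\"ahler manifolds}
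\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the universal covers of compact generalized K\"ahler manifolds with commuting complex structures when one of the two foliations has rank one. This includes all such manifolds of real dimension six, and no cohomological hypothesis is made. Either the cover is a product, or it is the complement of $\{f(x)=w=0\}$ in a product $X\times\C$, and $(f,w)$ maps it equivariantly onto the universal cover of a Hopf surface. The second case occurs exactly when the torsion is nonzero on $\pi_3$. The proof bounds the holonomy along a holomorphic disc by its area, and produces $f$ by renormalizing the areas of the leaves. We also remove the torsion hypothesis from Streets' Calabi-Yau rigidity theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Uniformization of commuting generalized K\"ahler manifolds}

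Let $(M^{2n},g,J_A,J_B)$ be a generalized K\"ahler manifold \cite{GHR,Gu}, so that
\begin{align*}
H:=d^c_A\gw_A=-d^c_B\gw_B,\qquad dH=0.
\end{align*}
The structure is \emph{commuting} if $[J_A,J_B]=0$. In this case the eigenspaces $T_\pm$ of $J_AJ_B$ define transverse holomorphic foliations of $(M,J_A)$ with K\"ahler leaves \cite{AG}. Beauville \cite{Be} conjectured that on a compact K\"ahler manifold such a splitting comes from a product decomposition of the universal cover. This was proved by Brunella, Pereira and Touzet \cite{BPT} when one foliation has rank one, and recently in general in \cite{OA}.

For generalized K\"ahler manifolds the statement is false: diagonal Hopf surfaces are covered by $\C^2\setminus\{0\}$. Apostolov and Gualtieri \cite{AG} showed, using the classification of surfaces, that there are no other exceptions when $n=2$. In higher dimensions Streets \cite{St1} applied the pluriclosed flow to the case $\rank T_-^{1,0}=1$, and obtained a product decomposition when three characteristic classes vanish. His later work \cite{St2} treats the flow on all K\"ahler backgrounds. These results do not describe the manifolds for which splitting fails. Our main theorem does this in the rank one setting of \cite{St1}, and shows that a Hopf surface is responsible in every dimension.

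\begin{thm}\label{main}
Let $(M^{2n},g,J_A,J_B)$, $n\geq2$, be a compact connected commuting generalized K\"ahler manifold with $\rank T_-^{1,0}=1$. Let $\tM$ be the universal cover of $(M,J_A)$ and $\Gamma=\pi_1(M)$. There is a simply connected K\"ahler manifold $X$ of complex dimension $n-1$ for which exactly one of the following holds.
\begin{enumerate}
\item The form $H$ vanishes on $\pi_3(M)$, and $\tM\cong X\times\Sigma$ for a simply connected Riemann surface $\Sigma$.
\item The form $H$ does not vanish on $\pi_3(M)$, and there is a surjective holomorphic function $f:X\to\C$ such that
\begin{align*}
\tM\cong\{(x,w)\in X\times\C\ |\ (f(x),w)\neq(0,0)\}.
\end{align*}
The set $f^{-1}(0)$ is connected and contains all critical points of $f$. There are characters $\alpha,\beta:\Gamma\to\C^*$ and $\kappa>0$, with $|\alpha|=|\beta|^\kappa\not\equiv1$, such that
\begin{align*}
\gamma(x,w)=(\gamma x,\beta(\gamma)w),\qquad f(\gamma x)=\alpha(\gamma)f(x).
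\end{align*}
\end{enumerate}
In both cases $T_+$ and $T_-$ are tangent to the first and second factor, and $\Gamma$ acts by automorphisms of the two factors.
\end{thm}

Replacing $J_B$ by $-J_B$ interchanges $T_\pm$. Hence the theorem applies to every compact commuting generalized K\"ahler six-manifold with $J_A\neq\pm J_B$. In case (2) we say that $M$ is of \emph{Hopf type}. This has strong consequences for $M$ itself.

\begin{cor}\label{hopfcor}
Let $M$ be of Hopf type.
\begin{enumerate}
\item $M$ has a nontrivial holomorphic $\C^*$-action, and two closed logarithmic $1$-forms whose poles are disjoint nonempty hypersurfaces.
\item $b_1(M)\geq1$. If $b_1(M)=1$, a finite cover of $M$ maps holomorphically onto a diagonal Hopf surface.
\item $[\del\gw_A]\neq0$ in $H^{2,1}_{\delb}$, and $K_M$ is not pseudoeffective.
\end{enumerate}
\end{cor}

\begin{rmk}
The function $f$ can have critical points. Let $N$ be the product of the standard Hopf surface, with coordinates $(z,w)$, and $\mathbb{CP}^1$, and let $T_-$ be the $w$-direction. Blow up the elliptic curve $\{z=0\}\times\{\mathrm{pt}\}$, which is a leaf of $T_-$. The splitting lifts. Let $E$ be the exceptional divisor, let $\rho$ be a curvature form of $\mathcal O(-E)$ which is positive on the fibers of $E$, and let $\rho^\pm$ be its components along $T_\pm$. Adding a small multiple of $\rho^+-\rho^-$ to the pulled back metric gives a generalized K\"ahler metric. Here $X$ is a one point blowup of $\C\times\mathbb{CP}^1$, and $f^{-1}(0)$ is reducible.
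\end{rmk}

\begin{rmk}
Theorem \ref{main} falls short of a full classification in two respects. We do not treat the case where both foliations have rank at least two, since \S\ref{singsec} uses the affine action of $\Gamma$ on $\C$. We also do not classify the groups in case (1), which contains non-K\"ahler manifolds such as the Inoue surfaces $S_M$.
\end{rmk}

\subsection{Calabi-Yau rigidity}

Let $\chi(J_A,J_B)$ be the characteristic class of \cite{St1}, recalled in \S\ref{rigsec}. By (\cite{St1} Theorem 1.3), if $M$ is compact and commuting with $\rank T_-^{1,0}=1$, $c_1^{BC}(J_A)=0$, $\chi(J_A,J_B)=0$ and $[\del\gw_A]=0\in H^{2,1}_{\delb}$, then the pluriclosed flow starting at $g$ converges exponentially to a K\"ahler Calabi-Yau metric. Streets asks (\cite{St1} Remark 1.6) whether the last hypothesis can be dropped. It can.

\begin{thm}\label{CY}
Let $(M^{2n},g,J_A,J_B)$ be as in Theorem \ref{main}, with $c_1^{BC}(J_A)=0$ and $\chi(J_A,J_B)=0$. Then $[\del\gw_A]=0$. Consequently the pluriclosed flow starting at $g$ converges exponentially to a K\"ahler Calabi-Yau metric.
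\end{thm}

\subsection{Area estimates}

The proof of Theorem \ref{main} rests on two estimates. The first says that the holonomy along a holomorphic disc of area $\AA$, with controlled boundary, is defined on a transversal of radius $e^{-C(1+\AA)}$. Since $\gw_A$ is pluriclosed, the areas of nearby discs form a plurisuperharmonic function up to a smooth error. The estimate shows that this function has a logarithmic pole of definite weight wherever the holonomy breaks down. Together with a mass bound, this gives a preliminary embedding of $\tM$ in a product $X\times\Sigma$. The complement $S$ of the image is a union of sets $Z_j\times\{w_j\}$, with $Z_j$ a hypersurface.

The main difficulty is then global. There could be infinitely many $w_j$, and both the $w_j$ and the $Z_j$ could be dense. To exclude this we show that $\Sigma=\C$, and that the area of a generic leaf, taken with weight $|w|^{-2s}$ at infinity, is $O(1/s)$. The second estimate says that after subtracting a constant these weighted areas remain bounded in $L^1_{loc}(X)$ as $s\to0$. Their limit is, up to sign, an automorphic plurisubharmonic function with poles along \emph{all} the $Z_j$. It turns out to be a multiple of $\log|f|$.

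Several ideas come from earlier work. Continuing local product charts is the standard approach to Beauville's conjecture (cf.\ \cite{BPT,OA}), although we use no results from those papers. The study of area functions for pluriclosed targets, and of the spherical shells which obstruct extension, is due to Ivashkovich \cite{Iv1,Iv2}. The limit $s\to0$ is modeled on Patterson's construction \cite{Pa}, and the contact set in \S\ref{bidsec} comes from the Alexandrov-Bakelman-Pucci method \cite{CC}.

The paper is organized as follows. We fix notation in \S\ref{bcksec} and prove the holonomy estimate in \S\ref{areasec}. In \S\ref{contsec} we embed $\tM$ in a product. In \S\ref{singsec} we determine the complement and prove Theorem \ref{main}. Corollary \ref{hopfcor} and Theorem \ref{CY} are proved in \S\ref{rigsec}.

\section{Background}\label{bcksec}

\subsection{Split maps}

Throughout, $M$ is as in Theorem \ref{main}, with the complex structure $J_A$, and $p=n-1$. We call $T_+$ \emph{horizontal} and $T_-$ \emph{vertical}. By (\cite{AG} \S3) these are orthogonal holomorphic foliations, and $\gw:=\gw_A=\gw_++\gw_-$ is closed along the leaves of each. A \emph{product chart} is an open set $U=U^+\times U^-$, with $U^+$ a ball and $U^-$ a disc, whose factors are tangent to $T_\pm$. We write $m=(m^+,m^-)$ for $m\in U$.

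A holomorphic map $F$ from an open subset of a product $X\times Y$ to $M$ is \emph{split} if $F_*TX\subset T_+$ and $F_*TY\subset T_-$. In a product chart it has the form $(F^+(x),F^-(y))$. Thus its germ at a point is determined by its restrictions to the two slices through that point. If $Y\subset\C$, set $dA=\sqrt{-1}\,dw\wedge d\bar w$ and write
\begin{align*}
F^*\gw=\gw_+(w)+b\,dA.
\end{align*}
Each $\gw_+(w)$ is a closed semipositive form in $x$, and the condition $\del\delb\gw=0$ becomes
\begin{align}\label{pc}
\del_w\del_{\bar w}\,\gw_++\ddb\, b=0,
\end{align}
where $\ddb$ acts in the variable $x$.

\begin{lemma}\label{slide}
Let $K\subset Y$ be a compact convex set or an embedded arc, and let $k$ be a holomorphic map to $M$, tangent to $T_-$, defined near $K$. Let $h$ be a germ at $x\in X$ of a holomorphic map tangent to $T_+$, with $h(x)=k(y)$ for some $y\in K$. There is a unique germ of a split map along $\{x\}\times K$ with $F(x,\cdot)=k$ and $F(\cdot,y)=h$. The same holds with the two foliations interchanged.
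\end{lemma}

\begin{proof}
Near $(x,y')$ take $F^-=k^-$, and let $F^+$ be the image of $h$ under the holonomy along the $k$-image of a path in $K$ from $y$ to $y'$. This is independent of the path because $K$ is simply connected.
\end{proof}

\subsection{Analytic tools}

We use two standard facts about holomorphic discs in a compact Hermitian manifold. A holomorphic curve which passes through the center of a small ball and is proper in it has area bounded below. A disc of small area has small diameter on any fixed smaller concentric disc. For plurisubharmonic functions we refer to \cite{De,Ho}. We also need the following results.

\begin{thm}[\cite{Iv1} Main Theorem]\label{ivash}
Let $\Delta$ be the unit disc, $U\subset\Delta$ a nonempty open set, and $r<1$. A holomorphic map from $(\Delta\times\{r<|w|<1\})\cup(U\times\Delta)$ to a compact complex manifold with a pluriclosed metric extends meromorphically to the complement in $\Delta^2$ of a closed set of one-dimensional Hausdorff measure zero.
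\end{thm}

\begin{thm}[\cite{Si}]\label{siu}
The set where the Lelong number of a plurisubharmonic function is at least $c>0$ is analytic.
\end{thm}

\begin{thm}[\cite{BL}]\label{bocher}
Let $u\geq0$ be smooth on a punctured disc, with $u_{w\bar w}=F$ there and $F$ integrable. Then $u$ is integrable near the puncture, and as a distribution $u_{w\bar w}$ is the sum of $F$ and a nonpositive point mass.
\end{thm}

\section{Area estimates for holonomy}\label{areasec}

In this section $V$ is a connected complex manifold, $\delta\subset\C$ is a disc, and $F$ is a split map defined near $V\times\del\delta$. Let $G\subset V$ be the set of $x$ for which $F(x,\cdot)$ extends holomorphically to $\bar\delta$. For $x\in G$, give $\bar\delta$ the possibly degenerate metric induced by $F(x,\cdot)$, and let
\begin{align*}
\AA(x)=\int_\delta b\,dA,\qquad\Lambda(x)=\max_{w\in\bar\delta}\dist(w,\del\delta).
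\end{align*}

\subsection{The holonomy estimate}

\begin{lemma}\label{hol}
There is $C_0=C_0(M,g)$ with the following property. For each compact $K\subset V$ there is $c>0$ such that, for $x\in G\cap K$, the map $F$ extends to $B(x,r)\times\bar\delta$ with
\begin{align*}
r=c\exp\left(-C_0\min\{\AA(x),\Lambda(x)\}\right).
\end{align*}
\end{lemma}

\begin{proof}
Fix $r_0$ so that every ball of radius $10r_0$ in $M$ lies well inside one of finitely many product charts. Let $k=F(x,\cdot)$. Call a connected open subset of $\bar\delta$ \emph{small} if $k$ maps it into a ball of radius $r_0$. Let $N(w)$ be the least length of a chain of small sets joining $\del\delta$ to $w$, and let $N=\max_wN(w)$. Clearly $N\leq C(1+\Lambda)$.

For $2\leq j\leq N/3$ choose $w_j$ with $N(w_j)=3j$, and let $U_j$ be the component of $k^{-1}B(k(w_j),r_0)$ containing $w_j$. This set is small, so $|N(\cdot)-3j|\leq1$ on it. Hence the $U_j$ are disjoint and relatively compact in $\delta$. Each has area bounded below, and so $N\leq C(1+\AA)$. These constants depend only on $(M,g)$.

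By Lemma \ref{slide}, $F$ extends to a neighborhood of $\{x\}\times\bar\delta$. Its component $F^+$ at $(x,w)$ is obtained from $F^+$ at a point of $\{x\}\times\del\delta$ by holonomy along any connecting path. If we follow a shortest chain, this holonomy is a composition of at most $N+1$ transition maps. Each is defined on a ball of fixed size and has derivative at most $C$. Therefore $F^+$ extends to $B(x,cC^{-N})$ with values in the chart. This extends $F$ to the product of that ball with a neighborhood of $w$. The extensions agree on overlaps by the identity theorem.
\end{proof}

\begin{prop}\label{hartogs}
Suppose $G\neq\emptyset$. Then $Z=V\setminus G$ is empty or a hypersurface, $F$ extends to $G\times\bar\delta$, and
\begin{align*}
\ddb\,\AA=-\eta-\mu\qquad\text{on }V.
\end{align*}
Here $\eta$ is smooth, and $\mu$ is an effective real divisor with support $Z$ whose coefficients are at least $c_0(M,g)>0$.
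\end{prop}

\begin{proof}
By Lemma \ref{hol}, $G$ is open and $F$ is holomorphic on $G\times\bar\delta$. By (\ref{pc}), on $G$ we have $\ddb\,\AA=-\eta$ with $\eta=\int_\delta\del_w\del_{\bar w}\gw_+\,dA$. Green's formula writes $\eta$ as an integral over $\del\delta$, so it is the restriction of a smooth closed form on $V$.

Write $\eta=\ddb\,\phi$ on a small ball which meets $G$. The function $u=-\AA-\phi$ is pluriharmonic on $G$, and Lemma \ref{hol} gives
\begin{align*}
u\leq C_0^{-1}\log\dist(\cdot,Z)+C.
\end{align*}
Thus $u$, extended by $-\infty$ on $Z$, is plurisubharmonic on the ball, with Lelong number at least $C_0^{-1}$ at each point of $Z$. In particular $Z$ has no interior in this ball. Since $V$ is connected, the argument therefore applies near every point. By Theorem \ref{siu}, $Z$ is analytic. It has pure codimension one, since pluriharmonic functions extend across sets of higher codimension. Set $\mu=\ddb\,u$.
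\end{proof}

If $V$ is one-dimensional then (\ref{pc}) is symmetric in the two variables, and the same proofs apply with the foliations interchanged.

\subsection{The flux}

\begin{lemma}\label{flux}
In the setting of Proposition \ref{hartogs}, suppose that $F$ extends to the complement of $Z\times\{w_0\}$ in $V\times\bar\delta$, where $w_0\in\delta$. Then $\gw_+$ and $b$ are locally integrable, and for $\varphi\in C_c^\infty(\delta)$,
\begin{align*}
\ddb\int\varphi\, b\,dA=-\int\varphi_{w\bar w}\,\gw_+\,dA-\varphi(w_0)\mu.
\end{align*}
In particular, if $\dim V=1$ and $Z\neq\emptyset$, then $H$ has nonzero integral over the image of a small sphere centered at a point of $Z\times\{w_0\}$.
\end{lemma}

\begin{proof}
Since $\AA\in L^1_{loc}$ we have $b\in L^1_{loc}$. Let $\sigma$ be a strongly positive test form on $V$ of bidimension $(1,1)$, and put $u(w)=\int\gw_+(w)\wedge\sigma\geq0$. For $w\neq w_0$ we have $u_{w\bar w}=-\int b\,\ddb\,\sigma$, which is integrable in $w$. By Theorem \ref{bocher}, $u$ is integrable and this equation holds on $\delta$ up to a point mass at $w_0$. Integrating over $\delta$ and comparing with Proposition \ref{hartogs} shows that the mass is $-\langle\mu,\sigma\rangle$. The last assertion follows from Stokes' theorem, as $\ddb F^*\gw$ is a nonzero point mass.
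\end{proof}

\section{Continuation of product charts}\label{contsec}

\subsection{The bidisc}\label{bidsec}

\begin{prop}\label{bidisc}
Let $h,k:\Delta\to M$ be holomorphic discs tangent to $T_+$ and $T_-$ respectively, with $h(0)=k(0)$. There is a split map $F$, defined on the complement of a closed discrete subset of $\Delta^2$, with $F(\cdot,0)=h$ and $F(0,\cdot)=k$.
\end{prop}

\begin{proof}
By exhaustion we may assume that $h$ and $k$ extend beyond $\bar\Delta$. Lemma \ref{slide} defines $F$ near the two axes. Let $R(w)$ be the supremum of those $r\leq1$ for which the germ of $F$ at $(0,w)$ extends, off a closed discrete set, to $\{|z|<r\}\times N$ for some neighborhood $N$ of $w$. The function $v=-\log R\geq0$ is upper semicontinuous and locally bounded, and vanishes near $0$. The map $F$ is defined on $\Omega=\{|z|<R(w)\}$ off a closed discrete set of singular points. We must show that $v\equiv0$.

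Write $F^*\gw=a\sqrt{-1}\,dz\wedge d\bar z+b\,dA$. By Lemma \ref{flux} we have $a,b\in L^1_{loc}(\Omega)$, and
\begin{align}\label{neg}
\int_\Omega\left(a\,\phi_{w\bar w}+b\,\phi_{z\bar z}\right)\leq0\qquad\text{for }0\leq\phi\in C_c^{1,1}(\Omega).
\end{align}

\emph{Step 1: $v$ is subharmonic.} Let $P$ be a polynomial with $v<\re P$ on the boundary of a disc $\delta\Subset\Delta$, and put $z=\xi e^{-P(w)}$. Then $F$ is holomorphic for $|\xi|<1$ and $w$ in a suitable thin annulus near $\del\delta$, and also for $|\xi|$ small and $w\in\delta$. By Theorem \ref{ivash}, $F$ extends holomorphically to $\{|\xi|<1,\ w\in\delta\}$ off a closed set $A$ of length zero, in which we include the indeterminacy points. The extension is split by the identity theorem.

Return to the coordinates $(z,w)$. Around any point of $A$ there are small horizontal and vertical circles avoiding $A$, and both projections of $A$ have measure zero. Applying Proposition \ref{hartogs} in both directions, we see that $F$ extends off a product of discrete sets near that point. Hence $v\leq\re P$ on $\delta$.

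\emph{Step 2: a contact set.} Suppose $v\not\equiv0$. Since $v\in W^{1,1}_{loc}$ is nonconstant, there is a point where $v>0$ and $v$ is differentiable in the $L^1$ sense with nonzero gradient. After an affine change of $w$, the point is the origin and the differential is $\re w$. Fix $\epsilon=10^{-5}$. By the submean value inequality, for small $r$ we have $v\leq v(0)+\re w+\epsilon r$ on $\{|w|\leq2r\}$. On $W=\{|w|\leq r\}$ let
\begin{align*}
q=v(0)+\re w+100\epsilon|w|^2/r,\qquad\rho=q+\min_{|\xi|\leq\epsilon}\left(\xi\cdot w+\max_{w'\in W}\left[(v-q)(w')-\xi\cdot w'\right]\right).
\end{align*}
Then $\rho\geq v$, and $\rho-v$ is bounded below by a positive constant for $|w|\geq r/2$. Moreover $\rho_{w\bar w}\leq C$, the function $\rho-\re w$ is $\tfrac1{100}$-Lipschitz, and $\rho>0$ if $r$ is small.

We claim that $E=\{\rho=v\}$ has positive measure. Let $v_j\downarrow v$ be the mollifications of $v$. Let $E_j$ be the set of points where $v_j-q-\xi\cdot w$ attains its maximum over $W$ for some $|\xi|\leq\epsilon$. Then $E_j\subset\{|w|<r/2\}$. On $E_j$ the Hessian of $v_j-q$ is nonpositive with trace bounded below, and so is bounded. The gradient maps $E_j$ onto $\{|\xi|\leq\epsilon\}$, so $|E_j|\geq c>0$. By monotone convergence, a point lying in infinitely many $E_j$ lies in $E$. This proves the claim.

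\emph{Step 3: finite mass.} Let $t=-\log|z|-\rho(w)$. We claim that
\begin{align}\label{mass}
\int_{\{t>0,\ |w|<3r/4\}}(a+b)<\infty.
\end{align}
Let $\zeta(w)$ be a cutoff supported in the interior of $W$ and equal to $1$ for $|w|\leq3r/4$. Let $\theta$ be nondecreasing and $C^{1,1}$, equal to $t_+^2$ for $t\leq t_0$ and constant for $t\geq2t_0$. Apply (\ref{neg}) to $\phi=\zeta\,\theta(t')$, where $t'=-\log|z|-\rho'-\eta$, $\eta>0$, and $\rho'$ is a mollification of $\rho$ with $|\rho'-\rho|<\eta/2$. Where $0<t'<t_0$ and $\zeta=1$,
\begin{align*}
\phi_{z\bar z}=\frac1{2|z|^2},\qquad\phi_{w\bar w}=2|\rho'_w|^2-2t'\rho'_{w\bar w}.
\end{align*}
Both are at least $c>0$ if $t_0$ is small. The rest of the support of $\phi$ lies in a compact subset of $\Omega$ independent of $\eta$, and there $\phi_{z\bar z},\phi_{w\bar w}\geq-C$. Letting $\eta\to0$ gives (\ref{mass}).

\emph{Step 4: energy at the boundary.} Discard the countably many $w_1\in E$ whose horizontal disc in $\Omega$ contains a singular point. For each remaining $w_1$ we have $R(w_1)<1$. By Lemma \ref{slide} there is then $z_1$, with $|z_1|=R(w_1)$, across which $F(\cdot,w_1)$ does not extend.

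Use the coordinates $z'=\log(z/z_1)$ and $w'=w-w_1$, in which $|t+\re z'+\re w'|\leq|w'|/100$. For small $s>0$ consider the discs
\begin{align*}
Q'=D(-3s,\tfrac12s)\ \subset\ Q''=D(-2s,\tfrac52s)\ \subset\ Q=D(-2s,3s).
\end{align*}
The set $\mathcal Q=(Q\times Q')\cup(Q'\times Q)$ lies in $\{s<t<9s\}$. We claim that $\int_{\mathcal Q}(a+b)\geq\epsilon_0s^2$, with $\epsilon_0>0$ independent of $w_1$ and $s$.

If not, there are $z^*,w^*\in Q'$ such that the discs $Q\times\{w^*\}$ and $\{z^*\}\times Q$ contain no singular point and have small area. The corresponding copies of $Q''$ meet and have images of small diameter, so these images lie in one product chart. The formula $(F^+(z',w^*),F^-(z^*,w'))$ then defines a split map on $Q''\times Q''$, which is a neighborhood of $(0,0)$. It agrees with $F$ near $(z^*,w^*)$, and hence on the convex set
\begin{align*}
(Q''\times Q'')\cap\{\re z'+\re w'+|w'|/100<0\}.
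\end{align*}
This extends $F(\cdot,w_1)$ across $z_1$, a contradiction.

We may choose at least $c|E|s^{-2}$ points $w_1$ at mutual distance greater than $10s$. The corresponding sets $\mathcal Q$ are disjoint. Thus every layer $\{s<t<9s\}$ with $s$ small contributes at least $c\epsilon_0|E|$ to the integral (\ref{mass}), which is impossible.
\end{proof}

\subsection{Higher dimensions}

\begin{prop}\label{poly}
Let $B\subset\C^p$ be a ball and $F$ a split map defined near $(B\times\{w_*\})\cup(\{x_*\}\times\Delta)$. Then $F$ extends to the complement of a closed set $S\subset B\times\Delta$, and across no point of $S$. Near each of its points $(x_0,w_0)$, the set $S$ equals $Z\times\{w_0\}$ for a hypersurface $Z$.
\end{prop}

\begin{proof}
Given $x\in B$, apply Proposition \ref{bidisc} to a complex line through $x_*$ and $x$. It shows that the germ of $F(x,\cdot)$ at $w_*$ extends to $\Delta\setminus S_x$ for a minimal discrete set $S_x$. Let $S=\{(x,w)\,|\,w\in S_x\}$. Lemma \ref{slide}, applied to arcs in $\Delta\setminus S_x$ starting at $w_*$, shows that $S$ is closed and that $F$ is holomorphic off $S$.

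Let $\phi:\Delta\to B$ be holomorphic. Cover $\Delta\setminus S_{\phi(0)}$ by countably many simply connected subdomains containing $w_*$. Apply Proposition \ref{bidisc} to $F(\phi(\cdot),w_*)$ and the restriction of $F(\phi(0),\cdot)$ to each subdomain. We obtain
\begin{align}\label{count}
S_{\phi(s)}\subset S_{\phi(0)}\quad\text{for all but countably many }s.
\end{align}

Now let $(x_0,w_0)\in S$. Choose a disc $\delta$ about $w_0$ with $\bar\delta\cap S_{x_0}=\{w_0\}$, and a connected neighborhood $V$ of $x_0$ such that $V\times\del\delta$ misses $S$. We have $S_x\cap\bar\delta=\emptyset$ for generic $x$ near $x_0$ on the line through $x_*$ and $x_0$. By Proposition \ref{hartogs}, $Z=\{x\in V\,|\,S_x\cap\delta\neq\emptyset\}$ is a hypersurface. If $p=1$ we are done.

Otherwise choose $V$ so that $Z$ is a finite branched cover of a ball, with $x_0$ the only point over the center. By normalizing the preimages of lines through the center, we see that each point of $Z$ lies on a holomorphic disc $\phi$ in $Z$ with $\phi(0)=x_0$. Then (\ref{count}) and the closedness of $S$ give $Z\times\{w_0\}\subset S$. Suppose that $S$ contained $(x_1,w_1)\in V\times\delta$ with $w_1\neq w_0$. The same argument at this point would give $Z_1\times\{w_1\}\subset S$ for a hypersurface germ $Z_1\subset Z$. Such a germ contains an open subset of $Z$, and a disc $\phi$ through a point of this subset contradicts (\ref{count}).
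\end{proof}

\subsection{The universal cover}

\begin{prop}\label{embed}
There are a simply connected horizontal leaf $X$ and vertical leaf $\Sigma$ of $\tM$, and a biholomorphism $\tM\cong(X\times\Sigma)\setminus S$ compatible with $T_\pm$. Here
\begin{align*}
S=\bigcup_jZ_j\times\{w_j\}
\end{align*}
is a locally finite union, the $w_j$ are distinct, and the $Z_j$ are hypersurfaces. The group $\Gamma$ acts by automorphisms of the factors. The set $S$ is empty if and only if $H$ vanishes on $\pi_3(M)$.
\end{prop}

\begin{proof}
Near the diagonal of $\tM\times\tM$ define a split map to $M$ by $\Psi(x,y)=(x^+,y^-)$. Germs of split maps defined off analytic sets of codimension at least two satisfy the identity principle. We show that $\Psi$ continues in this class along every path $(c,d)$ starting on the diagonal.

Cover the path $c^{-1}d$ by a chain of product charts $U_0,\dots,U_N$, with transition points $m_i\in U_i\cap U_{i+1}$. We define $\Psi_{ij}$ on $U_i\times U_j$ for $i\leq j$, by induction on $j-i$, starting from $\Psi_{ii}=\Psi$. It will depend only on $(x^+,y^-)$ and have singularities as in Proposition \ref{poly}. It will agree with $\Psi_{i,j-1}$ near $U_i\times\{m_{j-1}\}$, and with $\Psi_{i+1,j}$ near $\{m_i\}\times U_j$.

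The two latter maps agree near $(m_i,m_{j-1})$, since both agree there with $\Psi_{i+1,j-1}$, or with $\Psi$ if $j=i+1$. For generic $(x,y)$ near this point, $\Psi_{i,j-1}$ is regular on $U_i\times\{y\}$ and $\Psi_{i+1,j}$ is regular on $\{x\}\times U_j$. Proposition \ref{poly}, applied to these slices, gives $\Psi_{ij}$. These maps provide the continuation along $(c,d)$.

By the monodromy theorem $\Psi$ is defined globally, off a set $\mathcal S$ which is locally a product of hypersurfaces of the two factors. The complement of $\mathcal S$ is simply connected, so $\Psi$ lifts to a map into $\tM$. Choose $o\in\tM$ such that $\tM\times\{o\}$ and $\{o\}\times\tM$ miss $\mathcal S$. This excludes only countably many local hypersurfaces. Let $X$ and $\Sigma$ be the leaves through $o$, and set
\begin{align*}
P=(\Psi(\cdot,o),\Psi(o,\cdot)):\tM\to X\times\Sigma,\qquad F=\Psi|_{X\times\Sigma}.
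\end{align*}
The singular set $S$ of $F$ has the local form given by Proposition \ref{poly}, and hence the stated global form. The maps $P$ and $F$ are mutually inverse near $o$, and so wherever the compositions are defined.

In a product chart $P=(P^+(m^+),P^-(m^-))$, and both components have generically maximal rank. If one of them had a critical point, an entire plaque would consist of critical points of $P$, and would be mapped into $S$. This is impossible, since $S$ contains no open subset of a horizontal or vertical slice. Hence $P$ is a local biholomorphism. Its local inverses extend $F$, so its image misses $S$. Thus $P$ is a biholomorphism onto the complement of $S$. The leaves $X$ and $\Sigma$ are retracts of $\tM$, so they are simply connected. A deck transformation preserves the slices, which are nonempty and connected, and so is a product of automorphisms.

If $S=\emptyset$ then $\pi_3(M)=\pi_3(X)\oplus\pi_3(\Sigma)$, and $H$ vanishes on the leaves because they are K\"ahler. If $S\neq\emptyset$, apply Lemma \ref{flux} to a bidisc transverse to $S$.
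\end{proof}

\section{Structure of the singular set}\label{singsec}

In this section we assume $S\neq\emptyset$. Let $\mu_j$ be the divisor on $Z_j$ given by Lemma \ref{flux}. These divisors are permuted by $\Gamma$. Write $S_x=\{w\,|\,(x,w)\in S\}$, and fix a compact set $K_0\subset\tM$ with $\Gamma K_0=\tM$.

\subsection{A leaf of logarithmic growth}

\begin{lemma}\label{plane}
We have $\Sigma\cong\C$.
\end{lemma}

\begin{proof}
If $\Sigma$ is the disc, its Poincar\'e metric is $\Gamma$-invariant and so is uniformly equivalent to $\gw_-$. The area functions of \S\ref{areasec} are then bounded, and $S=\emptyset$. If $\Sigma=\mathbb{CP}^1$, Lemma \ref{flux} shows that the area of $\{x\}\times\Sigma$ is plurisuperharmonic on $X$ with poles along the $Z_j$. It is $\Gamma$-invariant, so it attains its minimum and is constant. This is a contradiction.
\end{proof}

Thus $\Gamma$ acts on $\C$ by affine maps, with linear part a character $\beta$. Set $\ell=b^{-1/2}$, so that $\ell\circ\gamma=|\beta(\gamma)|\,\ell$. The function $|\del_w\ell|$ is $\Gamma$-invariant and hence bounded. So $\ell$ is uniformly Lipschitz in $w$. Since the vertical leaves are complete, $\ell(x,w)\to0$ as $w$ tends to a point of $S_x$. In particular every punctured neighborhood of such a point has infinite area. Also $\ell\leq C(1+|w|)$, locally uniformly in $x$.

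\begin{lemma}\label{slow}
There are $x_\infty\in X$ and $R_0\geq 2$ such that, for all $R>R_0$,
\begin{align*}
\int_{R_0<|w|<R}b(x_\infty,w)\,dA\leq C\log R.
\end{align*}
\end{lemma}

\begin{proof}
Choose a smooth point of $S$. After an affine change of $w$ it is $(x_0,0)$, and $S$ equals $Z\times\{0\}$ near $\{x_0\}\times\{|w|\leq4\}$. Take $x_k\to x_0$ off $Z$, and let $L_k=-\log\dist(x_k,Z)$. By Proposition \ref{hartogs} the disc $\{x_k\}\times\{|w|<3\}$ has area at most $CL_k$. By Lemma \ref{hol} there is a point $w_k'$ of the unit disc at distance at least $cL_k$ from the unit circle, in the metric of this leaf.

Put $\ell(x_k,w_k')=e^{-T_k}$. Every ray from $w_k'$ meets the unit circle within Euclidean distance $2$. Its initial segment of Euclidean length $ce^{-T_k}$ has bounded length in the leaf, because $\ell$ is Lipschitz. Averaging over the rays and applying the Cauchy-Schwarz inequality gives
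\begin{align*}
cL_k-C\leq C\sqrt{L_k\,(C+T_k)}.
\end{align*}
Hence $T_k\geq cL_k$ for large $k$.

Let $A_k(t)$ be the area of $\{x_k\}\times\{|w-w_k'|<e^t\}$. Then $A_k\leq C_1T_k$ on $[-T_k,0]$. Let $t_k$ maximize $A_k(t)-2C_1t$ on this interval. Comparison with $t=-T_k$ shows that $t_k\leq-T_k/2$, and
\begin{align}\label{lin}
A_k(t)-A_k(t_k)\leq2C_1(t-t_k)\qquad\text{for }t_k\leq t\leq0.
\end{align}
On the annulus $e^{t_k}\leq|w-w_k'|\leq e^{t_k+1}$ we have $\ell\leq Ce^{t_k}$ by the Lipschitz bound. By (\ref{lin}) we have $\ell\geq ce^{t_k}$ at some point $w_k''$ of it. Choose $\gamma_k$ with $\gamma_k(x_k,w_k'')\in K_0$. Then $|\beta(\gamma_k)|$ is comparable to $e^{-t_k}$. Along a subsequence, $\gamma_kx_k\to x_\infty$ and the maps $\zeta\mapsto\gamma_k(w_k'+e^{t_k}\zeta)$ converge to an invertible affine map. The lemma follows from (\ref{lin}) and Fatou's lemma.
\end{proof}

\subsection{An automorphic plurisubharmonic function}

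The following is the key estimate. We use the standard fact that if $u\geq0$ is quasi-plurisuperharmonic on a connected open set $U'$, with $\ddb\,u$ bounded above by a fixed smooth form, and if $x\in U\Subset U'$, then
\begin{align}\label{harnack}
\|u\|_{L^1(U)}\leq C(1+u(x)),
\end{align}
with $C$ independent of $u$ and $x$.

\begin{prop}\label{psh}
There are a plurisubharmonic function $\psi\not\equiv-\infty$ on $X$ and a constant $v>0$ such that
\begin{align*}
\ddb\,\psi\geq\sum_j\mu_j,\qquad\psi\circ\gamma=\psi+v\log|\beta(\gamma)|^2\quad\text{for all }\gamma\in\Gamma.
\end{align*}
Moreover, the set of $x$ for which $\ell(x,w)/|w|\to0$ as $w\to\infty$ is locally polar.
\end{prop}

\begin{proof}
Choose a compact set $K\ni x_\infty$ whose interior has $\Gamma$-translates covering $X$, and connected open sets $K\subset U\Subset U'\Subset X$. In any bounded subset of $\C$ there are only finitely many $w_j$ with $Z_j\cap\overline{U'}\neq\emptyset$. Choose two thin concentric annuli which avoid all such $w_j$, both lying in $\{|w|>R_0\}$. Let $\theta$ be a cutoff which decreases from $1$ to $0$ across the inner annulus. Let $\lambda\geq0$ be a smooth radial subharmonic function which vanishes on the disc enclosed by the outer annulus, and equals $\log|w|^2$ plus a constant beyond that annulus. For $0<s<1$ define
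\begin{align*}
P_s(x)=\int_\C e^{-s\lambda}\,b(x,w)\,dA\ \in(0,\infty].
\end{align*}

\emph{Step 1: an upper bound.} The weights $\varphi_\epsilon=(e^{-s\lambda}-\epsilon)_+$ have compact support and satisfy $(\varphi_\epsilon)_{w\bar w}\geq-s\lambda_{w\bar w}$. We use only those $\epsilon$ for which no $w_j$ lies on the boundary of the support. Lemma \ref{flux} and a partition of unity give
\begin{align}\label{Ps}
\ddb\int\varphi_\epsilon\,b\,dA\leq s\eta-\sum_j\varphi_\epsilon(w_j)\mu_j,\qquad\eta=\int\lambda_{w\bar w}\,\gw_+\,dA.
\end{align}
The form $\eta$ is smooth near $\overline{U'}$ by the choice of annuli. The integrals $\int\varphi_\epsilon b\,dA$ are continuous maps $U'\to(0,\infty]$, and they increase to $P_s$ as $\epsilon\to0$.

Now apply Lemma \ref{flux} to the nonnegative weight $\varphi_\epsilon-(1-\epsilon)\theta$. The resulting function has complex Hessian bounded above on $U'$, uniformly in $s$ and $\epsilon$. Its value at $x_\infty$ is at most $C/s$ by Lemma \ref{slow}. Since $\int\theta b\,dA$ is locally integrable, (\ref{harnack}) gives
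\begin{align*}
\|P_s\|_{L^1(U)}\leq C/s.
\end{align*}
Hence $P_s$ is quasi-plurisuperharmonic on $U'$, and (\ref{Ps}) holds with $\epsilon=0$. In particular $c_s:=\min_KP_s\leq C/s$.

\emph{Step 2: the oscillation is bounded.} Each $\gamma\in\Gamma$ acts affinely on $\C$. So $\lambda\circ\gamma-\lambda$ is bounded, and tends to $\log|\beta(\gamma)|^2$ at infinity. By invariance of $\gw_-$,
\begin{align}\label{transf}
P_s(\gamma x)=\int e^{-s(\lambda\circ\gamma-\lambda)}e^{-s\lambda}\,b(x,w)\,dA\geq(1-C_\gamma s)P_s(x).
\end{align}
Finitely many translates of $K$ cover $U'$. Therefore, for small $s$,
\begin{align*}
P_s\geq(1-Cs)c_s\geq c_s-C\qquad\text{on }U'.
\end{align*}
Apply (\ref{harnack}) to $P_s-c_s+C$ at a minimum point of $P_s$ on $K$. We find that $u_s=c_s-P_s$ is bounded in $L^1(U)$, independently of $s$.

\emph{Step 3: the limit.} Along a sequence $s\to0$ we have $sc_s\to v\geq0$, and $u_s\to\psi$ in $L^1_{loc}(U)$. By (\ref{Ps}), $\ddb\,\psi\geq\sum_j\mu_j$ on $U$. Also $sP_s\to v$ in $L^1(U)$. By (\ref{transf}),
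\begin{align*}
u_s\circ\gamma-u_s=\int\frac{1-e^{-s(\lambda\circ\gamma-\lambda)}}{s}\;s\,e^{-s\lambda}\,b\,dA.
\end{align*}
The first factor of the integrand is bounded, and tends to $\log|\beta(\gamma)|^2$ as $s\to0$ and $w\to\infty$. A bounded region of $\C$ contributes $O(s)$ in $L^1(U)$. Hence $u_s\circ\gamma-u_s\to v\log|\beta(\gamma)|^2$ in $L^1(U)$. It follows that $u_s$ converges in $L^1_{loc}(X)$, and that the limit $\psi$ has the stated transformation law. The inequality for $\ddb\,\psi$ then holds on $X$ by invariance. If $v=0$, then $\psi$ is $\Gamma$-invariant, attains its maximum, and is constant. This contradicts $\sum_j\mu_j\neq0$.

Finally, if $\ell(x,w)/|w|\to0$ then $sP_s(x)\to\infty$, and so $u_s(x)\to-\infty$. On $U$ we have $\limsup u_s=\psi>-\infty$ outside a polar set (\cite{Ho} Ch.\ III). The set of such $x$ is $\Gamma$-invariant, so it is locally polar in $X$.
\end{proof}

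\subsection{Connectedness}

The coefficients of the $\mu_j$ are at least $c_0$, and $\ddb\,\psi$ has locally finite mass. Hence only finitely many $Z_j$ meet any compact subset of $X$. Thus $\DD=\bigcup_jZ_j$ is a $\Gamma$-invariant hypersurface, and $S$ is proper over $X$. The set $\widetilde Y=(\DD\times\C)\setminus S$ covers a compact hypersurface $Y_+\subset M$.

\begin{lemma}\label{single}
For each $x\in\DD$ the set $S_x$ is a single point $w(x)$, which is locally constant in $x$. There is $C_2$ such that $\ell(x,w)\geq|w-w(x)|/C_2$ on $\widetilde Y$.
\end{lemma}

\begin{proof}
The function $\diam(S_x)/\ell(x,w)$ on $\widetilde Y$ is locally bounded and $\Gamma$-invariant, so it is bounded. Letting $w$ tend to a point of $S_x$ gives $\diam S_x=0$. Hence the $Z_j$ are disjoint, and $w(x)$ is locally constant. The function $|w-w(x)|/\ell$ is continuous and invariant on $\widetilde Y$, so it is also bounded.
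\end{proof}

Choose an open neighborhood of $Y_+$ which deformation retracts onto $Y_+$, and let $\NN\subset\tM$ be its preimage. The components of $\NN$ correspond bijectively to those of $\widetilde Y$, and so to those of $\DD$.

\begin{lemma}\label{trap}
Let $K'\subset X$ be compact and $0<\epsilon\leq1/(2C_2)$. There is $R$ with the following property. If $x\in K'$, $|w|\geq R$ and $\ell(x,w)\geq\epsilon|w|$, then
\begin{align*}
(x,w')\in\NN\quad\text{and}\quad\ell(x,w')\geq|w'|/(2C_2)\qquad\text{whenever }|w'|\geq|w|.
\end{align*}
\end{lemma}

\begin{proof}
By iteration it suffices to treat $|w|\leq|w'|\leq2|w|$. Suppose that the claim fails for a sequence $(x_k,w_k')$ with $R_k=|w_k'|\to\infty$. Then $\ell(x_k,w_k')$ is comparable to $R_k$. Choose $\gamma_k$ with $\gamma_k(x_k,w_k')\in K_0$, so that $|\beta(\gamma_k)|$ is comparable to $R_k^{-1}$. Along a subsequence, $\gamma_kx_k\to x'$ and the maps $\zeta\mapsto\gamma_k(R_k\zeta)$ converge to an invertible affine map $A$.

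Fix $w^*$ such that $K'\times\{w^*\}$ misses $S$. Then $\gamma_k(x_k,w^*)\to(x',A(0))$. The $\gamma_k$ leave every finite subset of $\Gamma$, and $\Gamma$ acts properly on $\tM$. Hence $(x',A(0))\in S$, that is, $x'\in\DD$ and $w(x')=A(0)$. The images under $\gamma_k$ of the annuli $\{x_k\}\times\{R_k\leq|w|\leq2R_k\}$ therefore converge to a compact subset of $\widetilde Y$, on which $\ell\geq|w-A(0)|/C_2$. So the claim holds for large $k$, a contradiction.
\end{proof}

\begin{prop}\label{conn}
The hypersurface $\DD$ is connected.
\end{prop}

\begin{proof}
Let $\BB$ be the set of $x\in X$ with $\limsup_{w\to\infty}\ell(x,w)/|w|>0$. By Lemma \ref{trap}, $\BB$ is open. By the same lemma, for $x\in\BB$ the points $(x,w)$ with $|w|$ large lie in a single component of $\NN$, and this component is locally constant in $x$. By Lemma \ref{single}, $\DD\subset\BB$, and for $x\in\DD$ we obtain the component corresponding to the component of $\DD$ through $x$. The complement of $\BB$ is closed, and is locally polar by Proposition \ref{psh}. So $\BB$ is connected, and the proposition follows.
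\end{proof}

\subsection{Proof of Theorem \ref{main}}

If $S=\emptyset$, Proposition \ref{embed} gives case (1). Suppose $S\neq\emptyset$. By Lemma \ref{single} and Proposition \ref{conn}, after translating $w$ we have
\begin{align*}
S=\DD\times\{0\},\qquad\gamma(x,w)=(\gamma x,\beta(\gamma)w).
\end{align*}
The leaf $(X\setminus\DD)\times\{0\}$ is closed and invariant, so it covers a compact K\"ahler hypersurface $Y_-$ disjoint from $Y_+$. The current $d^c\psi$ is $\Gamma$-invariant. Thus $\ddb\,\psi$ defines an exact positive current on $Y_-$, which must vanish. It follows that $\ddb\,\psi$ is a real divisor with support $\DD$. Its pullback to $\tM$ descends to an exact current $\sum_la_l[Y_l]$ on $M$, where $Y_1,\dots,Y_N$ are the irreducible components of $Y_+$ and all $a_l>0$.

We claim that $a=(a_l)$ is proportional to an integer vector. If $p=1$, then $\DD$ is a point and there is nothing to prove. For $p\geq2$ we argue as in Zariski's lemma. The form $\Theta=\gw_+^{p-2}\wedge|w|^{-2}dA$ is well defined and closed near $Y_+$. Set
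\begin{align*}
q_{jl}=\int_{Y_j}c_1(Y_l)\wedge\Theta.
\end{align*}
For $j\neq l$ this is the integral of $\Theta$ over the intersection cycle, whose components are tangent to $T_-$. So $q_{jl}\geq0$, with strict inequality when $Y_j\cap Y_l\neq\emptyset$. The subspace
\begin{align*}
\mathcal K=\Big\{y\in\mathbb R^N\ \Big|\ \sum_ly_lc_1(Y_l)=0\in H^2(M,\mathbb R)\Big\}
\end{align*}
is defined over $\mathbb Q$ and contains $a$. Given $y\in\mathcal K$, let $\tau=\max_ly_l/a_l$. If the maximum is attained at $j$, then
\begin{align*}
0=\sum_{l\neq j}(y_l-\tau a_l)\,q_{jl}.
\end{align*}
All terms are nonpositive, so the maximum is also attained at every component meeting $Y_j$. Since $Y_+$ is connected, $y=\tau a$. Thus $\mathcal K=\mathbb Ra$, which proves the claim.

After multiplying $\psi$ by a positive constant, we can write it locally as $\log|f|^2$ with $f$ holomorphic and unique up to a unimodular constant. Since $X$ is simply connected, $f$ exists globally, and $f^{-1}(0)=\DD$. By Proposition \ref{psh}, $f\circ\gamma=\alpha(\gamma)f$ for a character $\alpha$ with $|\alpha|=|\beta|^\kappa$ and $\kappa>0$. If $|\alpha|\equiv1$, then $|f|$ would attain its maximum and be constant, which is false. The image of $f$ is a neighborhood of $0$ invariant under $\alpha(\Gamma)$, so $f$ is surjective.

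It remains to locate the critical points. The function $|w|/\ell$ is invariant and continuous on $\tM$, so
\begin{align}\label{bdecay}
b\leq C|w|^{-2}.
\end{align}
The function $|f|\ell^{-\kappa}$ descends to a continuous function on $M$ which vanishes exactly on $Y_+$. By (\ref{bdecay}) it tends to zero along every vertical leaf as $w\to\infty$. Near $\DD$ all critical points of $f$ lie on $\DD$. Hence the critical points outside $\DD$ form a closed invariant subset of $X$. They define a compact union of vertical leaves in $M\setminus Y_+$, which must be empty. This gives case (2). \qed

\section{Rigidity results}\label{rigsec}

\subsection{Proof of Corollary \ref{hopfcor}}

The action $w\mapsto tw$ commutes with $\Gamma$. The forms $df/f$ and $dw/w$ are invariant, and have poles along $Y_+$ and $Y_-$. This proves (1).

The homomorphism $\log|\beta|$ is nonzero, so $b_1(M)\geq1$. If $b_1(M)=1$, the image of $(\alpha,\beta)$ is the product of a finite group and a cyclic group. As $|\alpha|=|\beta|^\kappa$, the latter is generated by a diagonal contraction of $\C^2$. The map $(f,w)$ then descends to a surjection from a finite cover of $M$ onto a Hopf surface. This proves (2).

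If $\del\gw=\delb\sigma$ for a $(2,0)$-form $\sigma$, then the pullback of $\del\gw$ to any complex surface equals $d\sigma$. So $H$ integrates to zero over the spheres of Lemma \ref{flux}, a contradiction.

Finally, suppose that $K_M$ is pseudoeffective. Then $M$ has a volume form bounded above by $C\gw^n$ whose density in holomorphic coordinates is $e^\varphi$, with $\varphi$ plurisubharmonic. Take coordinate balls $V\Subset V'\subset X\setminus\DD$. The mean of $\varphi$ over $V\times\{|w|=R\}$ is finite and nondecreasing in $R$. On the other hand,
\begin{align*}
\varphi\leq C+\log b+p\log\tr\gw_+(w),
\end{align*}
where the trace is Euclidean. Pair (\ref{pc}) with a test form on $V'$ and use (\ref{bdecay}). This shows that the mean of $\tr\gw_+(w)$ over $V\times\{|w|=R\}$ is $O(\log^2R)$. By Jensen's inequality and (\ref{bdecay}), the mean of $\varphi$ tends to $-\infty$. This contradiction proves (3). \qed

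\subsection{Proof of Theorem \ref{CY}}

Given metrics $h_\pm$ on $\det T^{1,0}_\pm$, let $\rho(h_\pm)$ be their Chern forms, and let superscripts denote the components along $T_+$ and $T_-$. The condition $\chi(J_A,J_B)=0$ of (\cite{St1} \S7) means that we can choose $h_\pm$ with
\begin{align*}
\rho^+(h_+)-\rho^-(h_+)+\rho^-(h_-)-\rho^+(h_-)=0.
\end{align*}
Multiplying both metrics by the same positive function preserves this equation. Since $c_1^{BC}(J_A)=0$, we may therefore also assume $\rho(h_+)+\rho(h_-)=0$. It follows that $\rho^+(h_-)=\rho^-(h_-)=0$.

Let $\nu=h_-\,dA$ be the vertical form defined by $h_-$, and write $d=d_++d_-$. Since $d_+\gw_+=0$, Stokes' theorem and $\rho^+(h_-)=0$ give
\begin{align*}
0=\int_M\ddb\,\nu\wedge\gw_+^{p-1}=\int_M\sqrt{-1}\,\del_+\log h_-\wedge\delb_+\log h_-\wedge\nu\wedge\gw_+^{p-1}.
\end{align*}
So $h_-$ is constant along horizontal leaves. It defines a $\Gamma$-invariant metric on $\Sigma$, which is flat because $\rho^-(h_-)=0$, and is uniformly equivalent to $\gw_-$. Hence $S=\emptyset$, and we may take $\Sigma=\C$ and $\nu=dA$. The group $\Gamma$ acts on $\C$ by isometries, and $b$ is a function on $M$.

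Let $L=\del_w\del_{\bar w}$, and let $e^{tL}$ denote convolution in $w$ with the Gaussian $G_t$. The holonomy along a vertical segment of length $|w|$ is defined on a transversal of radius $e^{-C(1+|w|)}$. By Cauchy's estimates, each derivative of $\gw$ grows at most exponentially in $|w|$, locally uniformly on $X$. So
\begin{align*}
\gw_+^t=e^{tL}\gw_+,\qquad b^t=e^{tL}b,\qquad u_t=\int_0^tb^s\,ds
\end{align*}
are smooth and descend to $M$. By (\ref{pc}),
\begin{align*}
\gw^t:=\gw_+^t+b^t\nu=\gw-\sqrt{-1}\,(\del_+\delb_+-\del_-\delb_-)u_t.
\end{align*}
Therefore $\del\gw^t-\del\gw=-\sqrt{-1}\,\delb(\del_-\del_+u_t)$ is $\delb$-exact.

The form $\gw_+^{p-1}\wedge\nu$ is closed. So $\int_M\gw_+^t\wedge\gw_+^{p-1}\wedge\nu$ is independent of $t$, and the positive forms $\gw_+^t$ have bounded mass. We have $|\del_wG_t|\leq Ct^{-1/2}G_{2t}$ and $|LG_t|\leq Ct^{-1}G_{2t}$. Hence $\del_w\gw_+^t$ and $L\gw_+^t$ tend to zero in mass, and $Lb^t\to0$ uniformly. The functions $b^t$ are bounded, so along a sequence $t\to\infty$ they converge weakly to some $\bar b$. By (\ref{pc}), $\del_+\delb_+\bar b=0$, and also $L\bar b=0$. Thus $\tr_\gw\ddb\,\bar b=0$, and $\bar b$ is constant.

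We conclude that $\del\gw^t\to0$ as currents along this sequence. Pairing with $\delb$-closed forms and applying Serre duality gives $[\del\gw]=0$. The convergence of the flow now follows from (\cite{St1} Theorem 1.3). \qed

\begin{thebibliography}{99}

\bibitem{AG} V. Apostolov, M. Gualtieri, \emph{Generalized K\"ahler manifolds, commuting complex structures, and split tangent bundles}, Comm. Math. Phys. 271 (2007), 561--575.

\bibitem{Be} A. Beauville, \emph{Complex manifolds with split tangent bundle}, in Complex analysis and algebraic geometry, de Gruyter, 2000, 61--70.

\bibitem{BL} H. Brezis, P.-L. Lions, \emph{A note on isolated singularities for linear elliptic equations}, Adv. Math. Suppl. Stud. 7A (1981), 263--266.

\bibitem{BPT} M. Brunella, J. V. Pereira, F. Touzet, \emph{K\"ahler manifolds with split tangent bundle}, Bull. Soc. Math. France 134 (2006), 241--252.

\bibitem{CC} L. Caffarelli, X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, AMS Colloquium Publications 43, 1995.

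\bibitem{De} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book.

\bibitem{GHR} S. J. Gates, C. M. Hull, M. Ro\v cek, \emph{Twisted multiplets and new supersymmetric nonlinear $\sigma$-models}, Nuclear Phys. B 248 (1984), 157--186.

\bibitem{Gu} M. Gualtieri, \emph{Generalized K\"ahler geometry}, Comm. Math. Phys. 331 (2014), 297--331.

\bibitem{Ho} L. H\"ormander, \emph{Notions of convexity}, Birkh\"auser, 1994.

\bibitem{Iv1} S. Ivashkovich, \emph{Extension properties of meromorphic mappings with values in non-K\"ahler complex manifolds}, Ann. of Math. 160 (2004), 795--837.

\bibitem{Iv2} S. Ivashkovich, \emph{Vanishing cycles in holomorphic foliations by curves and foliated shells}, Geom. Funct. Anal. 21 (2011), 86--140.

\bibitem{OA} OpenAI, \emph{Universal-cover splitting for compact K\"ahler manifolds}, preprint, September 2026, github.com/openai/math.

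\bibitem{Pa} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. 136 (1976), 241--273.

\bibitem{Si} Y.-T. Siu, \emph{Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. 27 (1974), 53--156.

\bibitem{St1} J. Streets, \emph{Pluriclosed flow, Born-Infeld geometry, and rigidity results for generalized K\"ahler manifolds}, arXiv:1502.02584.

\bibitem{St2} J. Streets, \emph{Pluriclosed flow on K\"ahler manifolds}, arXiv:2611.11614.

\end{thebibliography}

\end{document}
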